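\documentclass{lmcs}
\usepackage{amsmath,amssymb,stmaryrd,mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\textbf{[C$\partial$.#1]}}
\newcommand{\axl}{\textbf{[$\partial\lambda$]}}
\newcommand{\Th}{\mathscr{T}}
\newcommand{\Cl}{\mathbf{Cl}}
\newcommand{\Gl}{\mathbf{Gl}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Ab}{\overline{\mathbf{Ab}}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Sim}{\mathcal{S}}
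\newcommand{\Xv}{\mathcal{X}}
\newcommand{\test}{\mathsf{t}}

\begin{document}

\title[Completeness for the Difference $\lambda$-calculus]{Completeness for the Difference $\lambda$-calculus:\\ Classifying Categories and Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alvarez-Picallo and Ong showed that the difference $\lambda$-calculus is sound for difference $\lambda$-categories, and conjectured that each of its theories has a classifying category. We prove this conjecture, with the necessary proviso that homomorphisms of models be linear. We then determine the pure theory. The infinitesimal extension is idempotent in every model, and typed terms have unique normal forms, so that their equality is decidable. Two terms are provably equal as soon as they agree in all finite models, or in one model built from smooth maps and finite differences. Finally, we characterise the complete classes of models by an explicit family of first-order equations.
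\end{abstract}

\section{Introduction}

Cartesian difference categories \cite{AL} place the directional derivative and the finite difference under one set of axioms. They weaken the laws of a Cartesian differential category \cite{BCS} by correction terms involving an operator $\eps$, the infinitesimal extension, which is zero for derivatives and the identity for finite differences. Alvarez-Picallo and Ong \cite{AO} extended the differential $\lambda$-calculus \cite{ER} accordingly, and proved that the resulting calculus is sound for difference $\lambda$-categories. They left the converse open, conjecturing that every difference $\lambda$-theory has a classifying category \cite[Conjecture~6.1]{AO}.

We settle this conjecture in Theorem~\ref{thm:classifying}. One definition has to be amended: homomorphisms of models must be linear at basic types. We show that natural isomorphisms between difference $\lambda$-functors are automatically linear, and that without the amendment the statement is false.

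A classifying category gives completeness for a model made of syntax. It does not say which equations are provable, or whether models of independent interest suffice, and most of this paper is about these questions. We first find that the calculus proves $\eps^2t=\eps t$ for every term (Theorem~\ref{thm:idempotent}). This leads to normal forms, and to models in which a differential and a finite-difference component are glued together. We prove that equality in the pure theory is decidable, that the finite models are complete for it, and that so is a single smooth model (Theorem~\ref{thm:finite}). We then determine exactly which classes of models are complete (Theorem~\ref{thm:tests}). For the differential $\lambda$-calculus the answer is particularly simple: a class is complete if and only if it distinguishes the multiples $m\cdot\id$ of the identity (Corollary~\ref{cor:extremes}).

These results have well-known counterparts in the ordinary $\lambda$-calculus, from which we borrow the overall strategy. The term category goes back to Lambek \cite{LS}, completeness for a single model to Friedman \cite{Fr}, and finite completeness and the reduction to first-order terms to Plotkin and Statman \cite{St}. Complete Cartesian closed categories were characterised by Simpson \cite{Si}; see also \cite{DP}. On the differential side, categorical soundness and completeness are studied in \cite{BEM,Ma,CG}, and a separation theorem for differential nets is proved in \cite{MP}. Finite vector spaces have been used to model the $\lambda$-calculus \cite{VZ} and, over $\FF_2$, codifferential categories \cite{Le}. A different common framework for derivatives and finite differences has recently been proposed in \cite{EW}.

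\section{Difference $\lambda$-Categories}

We recall the definitions of \cite{AL,AO}, using generalised elements. Thus $f(x)$ stands for $f\circ x$, and also for $\ev\circ\pair{f}{x}$ when $f$ is an element of an exponential.

\begin{defi}
A \textbf{Cartesian difference category} is a Cartesian category whose hom-sets are commutative monoids equipped with an endomorphism $\eps$, such that precomposition and pairing preserve $0$, $+$ and $\eps$. Moreover, each $f:A\to B$ has a derivative $\partial f:A\times A\to B$, subject to the following axioms.
\[
\begin{array}{ll}
\ax0 & f(x+\eps u)=f(x)+\eps\,\partial f(x,u)\\
\ax1 & \partial\text{ preserves $0$, $+$ and $\eps$}\\
\ax2 & \partial f(x,u+v)=\partial f(x,u)+\partial f(x+\eps u,v)\text{ and }\partial f(x,0)=0\\
\ax3 & \partial h(x,u)=h(u)\text{ whenever $h$ is an identity or a projection}\\
\ax4 & \partial\pair fg=\pair{\partial f}{\partial g}\\
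\ax5 & \partial(g\circ f)(x,u)=\partial g(f(x),\partial f(x,u))\\
\ax6 & \partial^2f((x,u),(0,v))=\partial f(x+\eps u,v)\\
\ax7 & \partial^2f((x,u),(v,0))=\partial^2f((x,v),(u,0))
\end{array}
\]
It is a \textbf{difference $\lambda$-category} if it is Cartesian closed, currying $\Lambda$ preserves $0$, $+$ and $\eps$, and
\[
\axl\qquad \partial(\Lambda f)(x,u)(y)=\partial f((x,y),(u,0)).
\]
A \textbf{differential $\lambda$-category} is a difference $\lambda$-category in which $\eps=0$.
\end{defi}

The law $\eps(g\circ f)=\eps(g)\circ f$ is axiom [E.2] of \cite{AL}, and is used tacitly in \cite{AO}.

A morphism $h$ is \textbf{linear} if $\partial h(x,u)=h(u)$. Linear morphisms preserve $0$, $+$ and $\eps$, by \ax2 and \ax0. They are closed under composition, pairing and taking inverses.

\begin{lem}[{\cite[Lemma~2.3]{AO}}]\label{lem:eps}
In a Cartesian difference category, $\partial f(x,\eps u)=\eps\,\partial f(x,u)$ and $\eps^2\partial^2f((x,u),(v,0))=\eps\,\partial^2f((x,u),(v,0))$.
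\end{lem}

\begin{exa}
Abelian groups and arbitrary functions form a difference $\lambda$-category $\Ab$, with $\eps f=f$ and $\partial f(x,u)=f(x+u)-f(x)$ \cite{AO}. Convenient vector spaces and smooth maps, with the directional derivative, form a differential $\lambda$-category $\Conv$ \cite{KM,BET}. Its objects include $\RR^d$ and the Hilbert space $\ell^2$.
\end{exa}

\section{The Simply-Typed Calculus}

\subsection{Terms and Theories}

Given a set of basic types $o$ and a set of typed constants $\mathsf{c}$, types and terms are defined by
\begin{align*}
\sigma,\tau&::=o\mid 1\mid\sigma\times\tau\mid\sigma\Ra\tau,\\
s,t,e&::=x\mid\mathsf{c}\mid\lambda x.t\mid s\,t\mid\D(s)\cdot t\mid\eps t\mid s+t\mid 0\mid\pair st\mid\pi_it.
\end{align*}
All terms are well typed. The operations $0$, $+$ and $\eps$ exist at every type, and $\D(s)\cdot t:\sigma\Ra\tau$ when $s:\sigma\Ra\tau$ and $t:\sigma$. The setting of \cite{AO} is the one without constants.

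\begin{defi}
Let $x$ not be free in $u$. The \textbf{differential substitution} $\frac{\partial t}{\partial x}(u)$, abbreviated $\delta t$, sends $x$ to $u$, and other variables and constants to $0$. It commutes with $0$, $+$, $\eps$, abstraction, pairing and projections. Writing $t^+$ for $t[x+\eps u/x]$, the remaining clauses are
\begin{align*}
\delta(s\,t)&=(\D(s)\cdot\delta t)\,t+(\delta s)\,t^+,\\
\delta(\D(s)\cdot t)&=\D(s)\cdot\delta t+\D(\delta s)\cdot t^++\eps\,\D(\D(s)\cdot t)\cdot\delta t.
\end{align*}
\end{defi}

\begin{defi}
A \textbf{difference $\lambda$-theory} is a congruence on typed terms in context, closed under weakening, which contains the $\beta$ and $\eta$ laws for $\Ra$, $\times$ and $1$, the law
\[
(\partial)\qquad\D(\lambda x.t)\cdot u=\lambda x.\tfrac{\partial t}{\partial x}(u),
\]
and the following rules of \textbf{differential equivalence}.
\begin{itemize}
\item[(R1)] The terms of each type form a commutative monoid with endomorphism $\eps$. The operations $\lambda x.(-)$, $(-)\,t$ and $\D(-)\cdot t$ preserve $0$, $+$ and $\eps$.
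\item[(R2)] $\D(s)\cdot0=0$, \ $\D(s)\cdot\eps t=\eps\,\D(s)\cdot t$, and\\ $\D(s)\cdot(t+e)=\D(s)\cdot t+\D(s)\cdot e+\eps\,\D(\D(s)\cdot t)\cdot e$.
\item[(R3)] $\D(\D(s)\cdot t)\cdot e=\D(\D(s)\cdot e)\cdot t$ and $\eps^2\D(\D(s)\cdot t)\cdot e=\eps\,\D(\D(s)\cdot t)\cdot e$.
\item[(R4)] $s\,(t+\eps e)=s\,t+\eps((\D(s)\cdot e)\,t)$.
\end{itemize}
The \textbf{pure theory} is the least theory, with no constants. Its equations are called \textbf{provable}.
\end{defi}

By $\beta$ and $(\partial)$, every theory is closed under both kinds of substitution. Taking $s=\lambda x.\pi_ix$ and variables $t,e$ in (R2) shows that projections, and hence pairing, preserve $0$, $+$ and $\eps$. It follows by induction that $\delta t=0$ when $x$ is not free in $t$. Applying (R4) to $\lambda x.t$ gives the Taylor formula $t^+=t+\eps\,\delta t$.

\subsection{Semantics}

An \textbf{interpretation} in a difference $\lambda$-category assigns objects to basic types and points to constants. It extends to terms as usual, with $0$, $+$ and $\eps$ interpreted by themselves and $\D$ by
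\begin{equation}\label{eq:D}
(\D(f)\cdot a)(y)=\partial\ev((f,y),(0,a)).
\end{equation}
By the chain rule, this agrees with \cite[Section~6]{AO}, where soundness is proved without products and $\eta$. We give a short proof for the full system.

\begin{prop}\label{prop:sound}
The equations valid under an interpretation form a theory.
\end{prop}
\begin{proof}
The operation \eqref{eq:D} commutes with precomposition, so the usual substitution lemma holds, and with it the $\beta$ and $\eta$ laws. Rule (R1) follows from \ax1 and the properties of $\Lambda$. We have
\[
(\D(\D(f)\cdot a)\cdot b)(y)=\partial^2\ev\big(((f,y),(0,a)),((0,b),0)\big),
\]
so (R2)--(R4) are instances of \ax0, \ax2, \ax7 and Lemma~\ref{lem:eps} for $\ev$.

For $(\partial)$ we show by induction on $t$ that $\sem{\delta t}$ is the derivative of $\sem t$ in the variable $x$ along $\sem u$. By \ax0, this also gives $\sem{t^+}=\sem t+\eps\sem{\delta t}$. Abstraction is handled by \axl. By the chain rule, the two forms of application reduce to the identities
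\begin{align*}
\partial\ev((f,a),(g,b))&=(\D(f)\cdot b)(a)+g(a+\eps b),\\
\partial\D((f,a),(g,b))&=\D(f)\cdot b+\eps\,\D(\D(f)\cdot a)\cdot b+\D(g)\cdot(a+\eps b).
\end{align*}
To obtain them, split $(g,b)$ as $(0,b)+(g,0)$ using \ax2. The map $\ev$ is linear in $f$ by \axl, and then so is $\D$ by \ax7. This accounts for the last summands. Finally, $\partial\D((f,a),(0,b))(y)=(\D(f)\cdot b)(y+\eps a)$ by \ax6, and this expands as required by (R4) and (R3). The other cases are immediate.
\end{proof}

\subsection{Idempotence}

The second equation of (R3) appears to concern only second derivatives. In the presence of higher types, however, every term is a second derivative.

\begin{thm}\label{thm:idempotent}
Every theory contains $\eps^2t=\eps t$. Consequently $\eps$ is idempotent in every difference $\lambda$-category.
\end{thm}
\begin{proof}
Take variables $z:\tau$ and $x:\tau\Ra\tau$. For $u=\lambda w.w$ we have $\delta(x\,0)=u\,0=0$, and so
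\[
\delta(x\,(x\,0))=(\D(x)\cdot0)\,(x\,0)+u\,((x+\eps u)\,0)=x\,0.
\]
For $u=\lambda w.z$ we have $\delta(x\,0)=z$. Therefore
\[
\D\big(\D(\lambda x.x\,(x\,0))\cdot\lambda w.w\big)\cdot\lambda w.z=\D(\lambda x.x\,0)\cdot\lambda w.z=\lambda x.z.
\]
By (R3), $\eps^2\lambda x.z=\eps\lambda x.z$. Applying both sides to $0$ gives $\eps^2z=\eps z$. The claim about categories follows by soundness.
\end{proof}

\begin{rem}
This derivation uses neither products nor $\eta$. Yet (R1)--(R4) alone do not prove $\eps^2z=\eps z$. Indeed, they preserve the weight in $\NN[\eps]$ which respects $0$, $+$ and $\eps$, is $1$ on variables and $0$ on $\D(s)\cdot t$, and gives $\lambda x.s$ and $s\,t$ the weight of $s$. Since $\eps z$ and $\eps^2z$ contain no redex, $\beta\partial$-conversion is not Church--Rosser modulo differential equivalence. For this reason we do not rely on any of the rewriting results of \cite{AO}.
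\end{rem}

\section{Classifying Categories}

\begin{defi}
A \textbf{model} of a theory $\Th$ is an interpretation validating $\Th$. A \textbf{homomorphism} $h:\mathcal M\to\mathcal N$ is a family of \emph{linear} isomorphisms $h_o:\sem o_{\mathcal M}\to\sem o_{\mathcal N}$ whose extension to all types, by $h_{\sigma\times\tau}=h_\sigma\times h_\tau$ and $h_{\sigma\Ra\tau}=h_\sigma^{-1}\Ra h_\tau$, preserves the constants. The models in $\cat D$ form a groupoid $\mathsf{Mod}(\Th,\cat D)$.

A \textbf{difference $\lambda$-functor} $F$ preserves $0$, $+$ and $\eps$, preserves finite products and exponentials up to the canonical comparison maps $\Phi$ and $\Psi$, and satisfies $F(\partial f)=\partial(Ff)\circ\Phi$. Such functors and all natural isomorphisms between them form a groupoid $\mathsf{Func}(\cat C,\cat D)$.
\end{defi}

These are the definitions of \cite{AO}, except for the word ``linear''.

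Let $\Cl(\Th)$ have the types as objects, and the closed terms of type $\sigma\Ra\tau$ modulo $\Th$ as morphisms $\sigma\to\tau$. It is Cartesian closed \cite{LS}. We equip it with the operations $0$, $+$ and $\eps$ of the calculus, and with
\[
\partial f=\lambda p.(\D(f)\cdot\pi_2p)\,(\pi_1p).
\]

\begin{lem}
$\Cl(\Th)$ is a difference $\lambda$-category. It carries a model $\mathcal G$ of $\Th$ in which every type and every term denotes itself.
\end{lem}
\begin{proof}
Composition, pairing and currying have the required compatibility with $0$, $+$ and $\eps$ by (R1) and the remarks on projections above. Generalised elements are terms with a free variable, and $\partial f(a,b)=(\D(f)\cdot b)\,a$. Thus \ax0 is (R4), \ax1 follows from (R1), and \ax2 follows from (R2)--(R4). Axioms \ax3 and \ax4 follow from $(\partial)$. For closed $f$ and $g$, the law $(\partial)$ also gives
\begin{align*}
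\D(\lambda x.g\,(f\,x))\cdot u&=\lambda x.\big(\D(g)\cdot((\D(f)\cdot u)\,x)\big)\,(f\,x),\\
\D(\lambda x.\lambda y.f\pair xy)\cdot u&=\lambda x.\lambda y.(\D(f)\cdot\pair u0)\,\pair xy,
\end{align*}
which are \ax5 and \axl. Differentiating the body of $\partial f$ gives
\[
\partial^2f((a,b),(c,d))=(\D(\D(f)\cdot b)\cdot c)\,a+\big(\D(f)\cdot d+\eps\,\D(\D(f)\cdot b)\cdot d\big)\,(a+\eps c).
\]
For $c=0$ this is $(\D(f)\cdot d)\,(a+\eps b)$ by (R3) and (R4), proving \ax6. For $d=0$ it is symmetric in $b$ and $c$, proving \ax7.

Finally, let basic types and constants denote themselves. Differentiating $\ev=\lambda p.(\pi_1p)(\pi_2p)$ shows that \eqref{eq:D} is the syntactic operation $\D$. By induction, every term denotes itself.
\end{proof}

\begin{lem}\label{lem:transport}
Let $F:\cat C\to\cat D$ be a difference $\lambda$-functor, and let $\mathcal M$, $\mathcal N$ be interpretations in $\cat C$, $\cat D$. Any linear isomorphisms $h_o:F\sem o_{\mathcal M}\to\sem o_{\mathcal N}$ extend canonically to linear isomorphisms $h_\sigma$ at all types. If these preserve the constants, then $h_\tau\circ F\sem t_{\mathcal M}=\sem t_{\mathcal N}\circ h_\Gamma$ for all $\Gamma\vdash t:\tau$.
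\end{lem}
\begin{proof}
Since $F$ preserves $\partial$, it preserves linear maps, and so $\Phi=\pair{F\pi_1}{F\pi_2}$ is linear. Likewise $F\ev\circ\Phi^{-1}$ is linear in its first argument, so its transpose $\Psi$ is linear by \axl. The map $f\mapsto h_\tau\circ f\circ h_\sigma^{-1}$ is linear whenever $h_\tau$ is. Hence all the $h_\sigma$ are linear.

The equation is proved by induction on $t$, the cases for the Cartesian closed structure being standard. Linear maps preserve $0$, $+$ and $\eps$. For $\D$, note that if $k\circ f=f'\circ h$ with $h$ and $k$ linear, then $k\circ\partial f=\partial f'\circ(h\times h)$ by the chain rule. Apply this to $f=F\ev$ and $f'=\ev$, and use \eqref{eq:D}.
\end{proof}

In particular, $F$ sends a model $\mathcal M$ to a model $F\mathcal M$, with $\sem o_{F\mathcal M}=F\sem o_{\mathcal M}$.

\begin{thm}\label{thm:classifying}
For every difference $\lambda$-theory $\Th$ and difference $\lambda$-category $\cat D$, the assignment $F\mapsto F\mathcal G$ is an equivalence
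\[
\mathsf{Func}(\Cl(\Th),\cat D)\simeq\mathsf{Mod}(\Th,\cat D),
\]
natural in $\cat D$. In particular, an equation belongs to $\Th$ if and only if it holds in all models of $\Th$.
\end{thm}
\begin{proof}
By soundness and \eqref{eq:D}, a model $\mathcal M$ defines a difference $\lambda$-functor $F_{\mathcal M}=\sem-_{\mathcal M}$, and $F_{\mathcal M}\mathcal G=\mathcal M$. By Lemma~\ref{lem:transport}, every $F$ is isomorphic to $F_{F\mathcal G}$ by an isomorphism which is the identity at basic types. By the same lemma, every homomorphism $\mathcal M\to\mathcal N$ extends to a natural isomorphism $F_{\mathcal M}\to F_{\mathcal N}$.

Conversely, let $\alpha:F_{\mathcal M}\to F_{\mathcal N}$ be a natural isomorphism. Naturality with respect to projections and evaluation forces $\alpha_{\sigma\times\tau}=\alpha_\sigma\times\alpha_\tau$ and $\alpha_{\sigma\Ra\tau}=\alpha_\sigma^{-1}\Ra\alpha_\tau$, and $\alpha$ preserves the constants. It remains to prove that $h=\alpha_o$ is linear.

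Naturality with respect to $0$ and $+$ shows that $h$ is additive. Differentiating $h(x+y)=h(x)+h(y)$ in $y$ at $0$ gives $\partial h(x,u)=L(u)$, where $L=\partial h(0,-)$. By \ax6, $\partial L(x,u)=\partial h(\eps x,u)=L(u)$, so $L$ is linear. The same argument applies to $h^{-1}$, and by the chain rule its derivative is given by an inverse $L^{-1}$ of $L$. Naturality with respect to $(f,u)\mapsto(\D(f)\cdot u)\,0$ now reads
\[
h\big((\D(f)\cdot u)(0)\big)=\big(\D(h\circ f\circ h^{-1})\cdot h(u)\big)(0)=L\big((\D(f)\cdot L^{-1}h(u))(0)\big).
\]
The expression $(\D(f)\cdot u)(0)$ is linear in $f$, and equals $u$ when $f$ is the identity. Differentiating the outer terms in $f$, in the direction of the identity, therefore gives $L(u)=h(u)$. Thus $h$ is linear.

Evaluation at $\mathcal G$ commutes with postcomposition by difference $\lambda$-functors, which gives naturality in $\cat D$. The last claim holds because $\mathcal G$ validates exactly $\Th$.
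\end{proof}

\begin{rem}
If arbitrary isomorphisms $h_o$ are admitted as homomorphisms, then no category classifies the pure theory. For suppose that evaluation at some generic model $\mathcal G'$ were an equivalence, and take $\cat D=\Conv$. Some $F$ would have $\sem o_{F\mathcal G'}\cong\RR$. Translation by a nonzero vector would then be an automorphism of $F\mathcal G'$. It cannot come from a natural automorphism of $F$, since the components of the latter preserve $0$.
\end{rem}

\begin{cor}
Every small difference $\lambda$-category $\cat C$ is equivalent to some $\Cl(\Th)$ by a difference $\lambda$-functor.
\end{cor}
\begin{proof}
Take a basic type for each object and a constant of type $\sigma$ for each point of $\sem\sigma$. Let $\Th$ consist of all equations valid in $\cat C$. The induced functor is surjective on objects, full and faithful.
\end{proof}

\section{Normal Forms}

From now on we work in the pure theory. By Theorem~\ref{thm:idempotent}, the terms of each type form a module over the semiring $\KK=\NN[\eps]/(\eps^2=\eps)$. For $c=i+j\eps$ we put $c^0=i$ and $c^1=i+j$. The map $c\mapsto(c^0,c^1)$ embeds $\KK$ in $\NN\times\NN$.

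For a multiset of terms $P=\{p_1,\dots,p_k\}$ we write
\[
\D(s)\cdot P=\D(\cdots\D(s)\cdot p_1\cdots)\cdot p_k,\qquad s[P;t]=(\D(s)\cdot P)\,t.
\]
By (R3), the order of the $p_i$ is irrelevant.

\begin{defi}
\textbf{Neutral} terms $n$ and \textbf{simple} terms $s$ are given by
\[
n::=x\mid\pi_in\mid n[P;\textstyle\sum T],\qquad
s::=n\text{ (of basic type)}\mid\lambda x.s\mid\pair s0\mid\pair0s,
\]
where $P$ and $T$ are finite multisets of simple terms. The variable from which a neutral term is built is its \textbf{head variable}. A \textbf{normal form} is a finite formal sum $\sum_sc_ss$ of simple terms, with coefficients in $\KK$.
\end{defi}

We identify simple terms that differ only in the names of bound variables or the order within multisets.

\begin{lem}\label{lem:expand}\leavevmode
\begin{enumerate}
\item If the members of $P$ are $\KK$-linear combinations of terms from a set $Z$, then $\D(s)\cdot P$ equals a $\KK$-linear combination of terms $\D(s)\cdot P'$, with $P'$ drawn from $Z$.
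\item $\delta(s[P;t])$ equals a $\KK$-linear combination of terms $s'[P';t']$. Here $s'$ is $s$ or $\delta s$, and $t'$ and the members of $P'$ are $\KK$-linear combinations of the terms $e$ and $\delta e$ for $e\in P\cup\{t\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), linearity in $s$ reduces the claim to a singleton $P$. Then use (R2) and induction on the number of summands, for all $s$ at once. For (2), use induction on $|P|$, the definition of $\delta$, and the formula $e^+=e+\eps\,\delta e$.
\end{proof}

The next proof is an instance of the familiar method of hereditary substitution.

\begin{prop}\label{prop:nf}
Every term is provably equal to a normal form, which can be computed.
\end{prop}
\begin{proof}
Let $\Nf$ be the class of terms equal to a normal form, and $\Ne$ the class of terms equal to a $\KK$-linear combination of neutral terms. The class $\Nf$ is closed under linear combinations, abstraction, pairing and projections. Each of its members of function type equals $\lambda y.s$ with $s\in\Nf$.

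The class $\Ne$ is closed under projections, and under $n\mapsto n[P;t]$ when $t$ and the members of $P$ lie in $\Nf$. Indeed, write $t=\sum T+\eps t'$ with $T$ a multiset of simple terms and $t'\in\Nf$. Then (R4) gives
\[
n[P;t]=n[P;\textstyle\sum T]+\eps\,n[P\uplus\{t'\};\textstyle\sum T],
\]
and Lemma~\ref{lem:expand}(1) applies. It follows by induction on types that $\Ne\subseteq\Nf$, using $n=\pair{\pi_1n}{\pi_2n}$, $n=\lambda x.n\,x$, and $n=0$ at type $1$.

We now prove by induction on $\sigma$ that, for $x,u:\sigma$ and $s,u\in\Nf$, the terms $s[u/x]$ and $\delta s=\frac{\partial s}{\partial x}(u)$ lie in $\Nf$. By $\beta$ and $(\partial)$, this statement for a type $\sigma'$ implies that $\Nf$ is closed under both forms of application with arguments of type $\sigma'$. By linearity we may suppose that $s$ is simple.

We use an inner induction on simple and neutral terms $s$. We add the claim that both results lie in $\Ne$ when $s$ is neutral with head variable other than $x$. Only the case $s=n[P;\sum T]$ needs comment. By the inner hypothesis and Lemma~\ref{lem:expand}(2), both results are linear combinations of terms $n'[P';t']$, where $n'$ is $n$, $n[u/x]$ or $\delta n$, and the arguments lie in $\Nf$.
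\begin{itemize}
\item If the head variable is not $x$, then $n'\in\Ne$, and we use the closure properties of $\Ne$.
\item If it is $x$, then $n'\in\Nf$ and its type $\sigma'\Ra\tau$ is a subterm of $\sigma$. Thus $\sigma'$ is smaller than $\sigma$, and the outer hypothesis applies.
\end{itemize}

Hence $\Nf$ contains the variables and is closed under all term constructors. Every step of the argument is effective.
\end{proof}

\section{Concrete Models}

\subsection{Gluing Derivatives to Differences}

Theorem~\ref{thm:idempotent} suggests looking for models with one component on which $\eps$ is zero and another on which it is the identity. We shall need the second to depend on the first.

\begin{defi}
Let $\cat C$ be a differential $\lambda$-category, and write $|A|=\cat C(1,A)$. An object of $\Gl(\cat C)$ is a pair $(A_0,A_1)$ of an object of $\cat C$ and an Abelian group. A morphism to $(B_0,B_1)$ is a pair of a morphism $f_0:A_0\to B_0$ and an arbitrary function $f_1:|A_0|\times A_1\to B_1$. Composition is given by $(g\circ f)_0=g_0\circ f_0$ and
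\[
(g\circ f)_1(a,x)=g_1(f_0(a),f_1(a,x)).
\]
Products and sums are componentwise, $\eps(f_0,f_1)=(0,f_1)$, and
\[
(\partial f)_0=\partial f_0,\qquad(\partial f)_1((a,b),(x,u))=f_1(a,x+u)-f_1(a,x).
\]
\end{defi}

The underlying category is a full subcategory of the Freyd cover of $\cat C$ \cite{LS}.

\begin{prop}
$\Gl(\cat C)$ is a difference $\lambda$-category, with exponentials
\[
(A_0,A_1)\Ra(B_0,B_1)=(A_0\Ra B_0,\ B_1^{|A_0|\times A_1}).
\]
\end{prop}
\begin{proof}
Currying in $\cat C$ and currying of functions give the required natural bijection, which preserves $0$, $+$ and $\eps$. On first components, the axioms for $\partial$ are those of $\cat C$. On second components, $(\partial f)_1$ is the finite difference of $f_1(a,-)$ and does not depend on $b$. Moreover, adding a term $\eps u$ to a point leaves its first component $a$ unchanged. Once first components are fixed, each axiom is therefore the same axiom in $\Ab$.
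\end{proof}

To obtain finite models we need finite differential $\lambda$-categories. Let $p$ be a prime. For an $\FF_p$-vector space $V$ with coordinates $x_1,\dots,x_n$, put
\[
\mathcal O(V)=\FF_p[x_1,\dots,x_n]/(x_1^{p^2}-x_1^p,\dots,x_n^{p^2}-x_n^p).
\]

\begin{prop}
Finite-dimensional $\FF_p$-vector spaces, with $\mathcal O(V)\otimes W$ as the set of morphisms $V\to W$, form a differential $\lambda$-category $\cat P_p$ with finite hom-sets.
\end{prop}
\begin{proof}
Polynomial maps with their formal derivatives form a Cartesian differential category \cite{BCS}. Every $g\in\mathcal O(V)$ satisfies
\[
g^{p^2}=g(x_1^{p^2},\dots,x_n^{p^2})=g(x_1^p,\dots,x_n^p)=g^p,
\]
so the defining ideals are stable under substitution of polynomials. They are stable under partial derivatives, because their generators have derivative zero. The whole structure therefore descends to $\cat P_p$.

The algebra $\mathcal O(V)$ has dimension $p^{2n}$, and $\mathcal O(U\times V)=\mathcal O(U)\otimes\mathcal O(V)$. Hence
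\[
\cat P_p(U\times V,W)=\mathcal O(U)\otimes\mathcal O(V)\otimes W=\cat P_p(U,\mathcal O(V)\otimes W).
\]
This bijection is additive. It is natural in $U$ and satisfies \axl, since substitution and differentiation in $U$ act only on the first tensor factor.
\end{proof}

Let $\Fin_p$ be the full subcategory of $\Gl(\cat P_p)$ on the pairs of finite-dimensional $\FF_p$-vector spaces. It is closed under products and exponentials, so it is a difference $\lambda$-category with finite hom-sets.

\subsection{Reduction to First Order}\label{sec:first-order}

Fix two normal forms $S=\sum_sc_ss$ and $S'=\sum_sc'_ss$ of type $\tau$ in a context $\Gamma$. Let $\Theta$ be the set of subterms of $\tau$ and of the types in $\Gamma$. The \textbf{size} of a simple term is its number of variable occurrences, not counting binders. Let $N$ bound the sizes of the simple terms in $S$ and $S'$.

Choose a finite set $\Xv\supseteq\Gamma$ of variables with types in $\Theta$. For $\sigma\in\Theta$, let $\Sim_\sigma$ be the finite set of simple terms of type $\sigma$ and size at most $N$ whose free variables lie in $\Xv$. Each such term has at most $N$ free variables. We may therefore take $\Xv$ so large that its outer bound variables can always be renamed to distinct members of $\Xv$ not free in it. The members of $\Sim_\sigma$ for basic $\sigma$ are called \textbf{atoms}. Let $\At$ be the set of atoms, and put $d=|\At|$.

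A \textbf{probe} $E$ of $\sigma$ is a sequence of projections and applications to variables of $\Xv$ which leads from $\sigma$ to a basic type. Forgetting the variables gives a \textbf{path} of $\sigma$. For $s\in\Sim_\sigma$, the term $E(s)$ reduces either to $0$ or to an atom of the same size as $s$, and we identify it with this reduct. Given a family $v=(v(a))_{a\in\At}$ in a commutative monoid, put $v(0)=0$ and
\[
w_s(v)=\big(v(E(s))\big)_{E\text{ a probe of }\sigma}.
\]

\begin{lem}\label{lem:independent}
If $v$ is a linearly independent family in a vector space, then so is $(w_s(v))_{s\in\Sim_\sigma}$.
\end{lem}
\begin{proof}
Suppose that $\sum_sk_sw_s(v)=0$ is a nontrivial relation. Among the $s$ with $k_s\ne0$, choose one with the fewest occurrences of its outer bound variables $\bar x$. Let $E$ be the probe which follows the shape of $s$ and substitutes for $\bar x$ distinct variables $\bar z$ not free in $s$.

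Suppose that $k_{s'}\neq0$ and $E(s')=E(s)$. Every occurrence of $\bar z$ in this atom comes from a free occurrence in $s'$, or from an outer bound variable of $s'$. By minimality there are none of the first kind, and so $s'=s$. The coefficient of $v(E(s))$ in the $E$-component of the relation is thus $k_s\ne0$, a contradiction.
\end{proof}

A \textbf{head} $H=(y,q)$ consists of a variable $y\in\Xv$ and a path $q$ of its type. Let $\sigma_1,\dots,\sigma_m$ be the argument types along $q$, and let $J_H$ be the disjoint union of their sets of probes. A \textbf{label} for $H$ is a pair $l=(i,s)$ with $s\in\Sim_{\sigma_i}$. Let $w_l(v)$ be the $J_H$-indexed tuple equal to $w_s(v)$ on the $i$-th block and to $0$ elsewhere. For a fixed $H$, these tuples are again independent if $v$ is.

For multisets $\alpha,\beta$ of labels, let $w^\alpha(v)$ be the multiset of the $w_l(v)$ with $l\in\alpha$, and put $w_\beta(v)=\sum_{l\in\beta}w_l(v)$. An atom is built from a head and arguments $[P_i;\sum T_i]$. We identify it with the triple $(H,\alpha,\beta)$, where $\alpha$ collects the $P_i$ and $\beta$ collects the $T_i$. Note that $|\alpha|+|\beta|<N$, and that the terms in these labels are smaller than the atom.

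The following construction adapts the reify and reflect maps of normalisation by evaluation \cite{BS}.

\begin{lem}\label{lem:reduction}
Let $B$ be a type, and for each head let $g_H:B^{J_H}\Ra B$ be a term, possibly open. Define terms $v(a):B$ by recursion on size:
\begin{equation}\label{eq:rec}
v(a)=g_H[\,w^\alpha(v);\,w_\beta(v)\,]\qquad\text{for }a=(H,\alpha,\beta).
\end{equation}
If a theory contains the equation $S=S'$ with all basic types replaced by $B$, then it contains
\begin{equation}\label{eq:out}
\sum_sc_s\,w_s(v)=\sum_sc'_s\,w_s(v).
\end{equation}
\end{lem}
\begin{proof}
Replace all basic types by $B$, keeping the original paths and probes. By recursion on $\sigma\in\Theta$ we define an operation $r_\sigma$, and a term $\rho(y)$ for each $y:\sigma$ in $\Xv$.
\begin{itemize}
\item $r_\sigma(t)$ is the tuple of all $E(t)$, with each variable $z$ of the probe $E$ replaced by $\rho(z)$.
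\item $\rho(y)$ is the term which, applied along the path $q$ to arguments $x_1,\dots,x_m$, returns $g_{(y,q)}\langle r_{\sigma_1}(x_1),\dots,r_{\sigma_m}(x_m)\rangle$.
\end{itemize}
The recursion is well founded, since only proper subterms of $\sigma$ occur as argument types. Each $r_\sigma$ is linear, being built from projections, applications to fixed arguments, and pairing.

We show by induction on size that substituting $\rho$ in an atom $a=(H,\alpha,\beta)$ gives $a[\rho]=v(a)$. For each label $(i,s)$ of $a$, the induction hypothesis gives $r_{\sigma_i}(s[\rho])=w_s(v)$. By linearity of $r_{\sigma_i}$ and the chain rule, differentiating the $i$-th argument along $s[\rho]$ has the effect of replacing $g_H$ by $\D(g_H)\cdot w_{(i,s)}(v)$. The final argument of $g_H$ is $w_\beta(v)$, again by linearity. Thus $a[\rho]$ is the right-hand side of \eqref{eq:rec}.

It follows that $r_\tau(s[\rho])=w_s(v)$ for every $s\in\Sim_\tau$. Applying $r_\tau$ to $S[\rho]=S'[\rho]$ gives \eqref{eq:out}.
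\end{proof}

\subsection{Finite Completeness}

We now choose the $g_H$ by interpolation. Let $k$ be a field of characteristic zero or greater than $N$. Let $e=(e_a)_{a\in\At}$ be linearly independent in $V$, where $V=k^d$, or $k=\RR$ and $V=\ell^2$. Put $e_{(H,\alpha,\beta)}=0$ if the triple is not an atom. Reading multisets as multi-indices, define
\[
\hat e_{H,\beta,\gamma}=\sum_{\alpha\le\gamma}\binom\gamma\alpha e_{(H,\alpha,\beta)}.
\]
Binomial inversion gives
\begin{equation}\label{eq:newton}
\sum_{\gamma\le\alpha}(-1)^{|\alpha-\gamma|}\binom\alpha\gamma\hat e_{H,\beta,\gamma}=e_{(H,\alpha,\beta)}.
\end{equation}

\begin{lem}\label{lem:hermite}
The points $w_\beta(e)$ with $|\beta|<N$ are distinct. There are polynomial maps $G_H:V^{J_H}\to V$ whose iterated derivative at $w_\beta(e)$ along $w^\alpha(e)$ is $e_{(H,\alpha,\beta)}$ whenever $|\alpha|+|\beta|<N$.
\end{lem}
\begin{proof}
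By Lemma~\ref{lem:independent}, we may choose linear functionals dual to the $w_l(e)$, continuous if $V=\ell^2$. In these coordinates $w_\beta(e)$ is the point $\beta$, and the derivative is $\partial^\alpha$. The points are distinct by the assumption on the characteristic. By the Chinese remainder theorem, a polynomial can have any prescribed Taylor coefficients of order less than $N$ at finitely many distinct points. We prescribe $e_{(H,\alpha,\beta)}/\alpha!$.
\end{proof}

\begin{thm}\label{thm:finite}
Every term has exactly one normal form. For terms $\Gamma\vdash s,t:\tau$, the following are equivalent.
\begin{enumerate}
\item The equation $s=t$ is provable.
\item The terms $s$ and $t$ have the same normal form.
\item $\sem s=\sem t$ under every interpretation in every $\Fin_p$.
\item $\sem s=\sem t$ in $\Gl(\Conv)$, with all basic types interpreted as $(\ell^2,\ell^2)$.
\end{enumerate}
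In particular, provable equality is decidable.
\end{thm}
\begin{proof}
By soundness and Proposition~\ref{prop:nf}, it suffices to show that distinct normal forms $S$ and $S'$ are separated as in (3) and as in (4). For (3), take a prime $p$ larger than $N$ and than all the $c_s^1$ and $(c'_s)^1$, and put $k=\FF_p$ and $V=\FF_p^d$. For (4), put $k=\RR$ and $V=\ell^2$. Interpret every basic type as $(V,V)$, and suppose that $\sem S=\sem{S'}$.

Apply Lemma~\ref{lem:reduction} with $B=o$ and with variables $g_H$. Give $g_H$ the value $(G_H,\varphi_H)$, where $G_H$ comes from Lemma~\ref{lem:hermite} and $\varphi_H$ is any function with
\[
\varphi_H(w_\beta(e),w_{\beta+\gamma}(e))=\hat e_{H,\beta,\gamma}\qquad(|\beta|+|\gamma|<N).
\]
Such a function exists because these arguments are distinct.

By induction on size, $v(a)$ has the value $(e_a,e_a)$. Indeed, the first component of \eqref{eq:rec} is computed by Lemma~\ref{lem:hermite}. The second is an iterated finite difference of $\varphi_H(w_\beta(e),-)$, namely the left-hand side of \eqref{eq:newton}.

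A scalar $c$ acts on the two components as $c^0$ and $c^1$. Hence \eqref{eq:out} gives
\[
\sum_sc_s^i\,w_s(e)=\sum_s(c'_s)^i\,w_s(e)\qquad(i=0,1).
\]
By Lemma~\ref{lem:independent} the coefficients agree in $k$, and hence in $\NN$. Thus $S$ and $S'$ are the same normal form.
\end{proof}

\begin{rem}
Neither the prime nor the dimension can be bounded. The equation $p\,x=0$ holds in $\Fin_p$. For the dimension, let $g$ be a variable taking $m+1\geq2$ arguments of type $o$. Let $s$ and $t$ be the sums of $g[\{x_{\pi(0)}\};0]\cdots[\{x_{\pi(m)}\};0]$ over the even and the odd permutations $\pi$ respectively. In the first component, $s-t$ is an alternating multilinear function of the $x_i$. So $s+\eps t=t+\eps s$ holds whenever the first component of $\sem o$ has dimension at most $m$, although its sides are distinct normal forms.
\end{rem}

\section{Complete Classes of Models}

A class of difference $\lambda$-categories \textbf{validates} an equation if the equation holds under every interpretation in every member of the class. The class is \textbf{complete} if it validates only provable equations. We show that this can be tested on a small family of first-order terms.

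\begin{defi}
Let $h,f:o\Ra o$ and $x:o$ be variables. For a finite multiset $\mu=\{c_1,\dots,c_r\}$ of elements of $\KK$, put
\[
\test_\mu=\eps\,h\big(f(c_1x)+\dots+f(c_rx)\big).
\]
A \textbf{test equation} is an equation $\sum_\mu m_\mu\test_\mu=\sum_\mu m'_\mu\test_\mu$, where $m$ and $m'$ are distinct finitely supported families of natural numbers.
\end{defi}

\begin{thm}\label{thm:tests}
A class of difference $\lambda$-categories is complete if and only if it validates no test equation.
\end{thm}

The idea is to carry out the interpolation of the previous section with definable maps. These will have coefficients in $\NN$, so we rely on the following \textbf{density principle}: a nonzero polynomial over a field of characteristic zero is nonzero at some tuple of natural numbers.

Let $U=o\Ra o$, and identify $c\in\KK$ with the \textbf{numeral} $\lambda z.cz:U$. A polynomial map $G$ with coefficients in $\NN$ defines a term $\tilde G$ on tuples of any type $\sigma\Ra\sigma$, by reading each monomial as a composite in some fixed order. We keep the notation of Section~\ref{sec:first-order}.

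\begin{lem}\label{lem:numerals}
Let $B=U^d$ and $g_H=\tilde G_H$, where the $G_H$ have coefficients in $\NN$. The solution $u$ of \eqref{eq:rec} consists of tuples of numerals, $u(a)\in\KK^d$. The family $u^0$ solves \eqref{eq:rec} for the real polynomial maps $G_H$ with ordinary derivatives, and $u^1$ solves it with finite differences. The $G_H$ can be chosen so that $u^0$ is linearly independent.
\end{lem}
\begin{proof}
The terms $u(a)$ are closed, and the only closed simple term of type $U$ is $\lambda z.z$. So they are tuples of numerals, by Proposition~\ref{prop:nf}.

To identify them, interpret $o$ as $(\RR,\RR)$ in $\Gl(\Conv)$. Currying componentwise multiplication gives a linear morphism $\iota:(\RR,\RR)\to\sem U$. It is injective on points, sends $(c^0,c^1)$ to the numeral $c$, and sends products to composites. Applied coordinatewise, it therefore satisfies $\sem{\tilde G_H}\circ\iota=\iota\circ(G_H,G_H)$. The description of $u^0$ and $u^1$ follows by the chain rule.

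The recursion for $u^0$ makes sense for real coefficients. Once a bound on the degrees is fixed, the determinant of the $d$ vectors $u^0(a)$ is a polynomial in the coefficients of the $G_H$. For the maps of Lemma~\ref{lem:hermite} we have $u^0=e$, so for a large enough bound this polynomial is nonzero. Now apply the density principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
No test equation is provable. To see this, interpret $o$ as $(\RR,\RR)$ in $\Gl(\Conv)$. Take $x=(1,1)$, $f=(0,\varphi)$ and $h=(0,\psi)$, where the countably many reals $\varphi(c^0,c^1)$ are linearly independent over $\QQ$. The terms $\test_\mu$ then evaluate the arbitrary function $\psi$ at distinct points.

Conversely, suppose that a class validates $S=S'$, where $S$ and $S'$ are distinct normal forms. We reason in the theory of all equations validated by the class. Fix $G_H$ and $u$ as in Lemma~\ref{lem:numerals}, with $u^0$ independent.

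\smallskip
\emph{Case 1: $c_s^0\ne(c'_s)^0$ for some $s$.} By Lemma~\ref{lem:independent}, some coordinate of \eqref{eq:out} for $u$ equates two numerals $c,c'$ with $c^0\ne(c')^0$. The class therefore validates the test equation $\test_{\{c\}}=\test_{\{c'\}}$.

\smallskip
\emph{Case 2: $c_s^1\ne(c'_s)^1$ for some $s$.} Put $R=U\Ra U$, and for $t:U$ define the shift operator
\[
\theta(t)=\lambda h.\lambda y.h\,(y+f\,(t\,x)):R.
\]
These operators commute, and preserve $0$, $+$ and $\eps$. Take indeterminates $\xi_c$ for $c\in\KK$. For $F\in\NN[\xi]$, let $\bar F:R$ be the result of substituting $\theta(c)$ for $\xi_c$. The map $F\mapsto\bar F$ sends sums to sums and products to composites. If $F=\sum_\mu m_\mu\xi^\mu$, then $\eps\bar F\,h\,0=\sum_\mu m_\mu\test_\mu$.

Say that $z:R$ \emph{represents} $F\in\ZZ[\xi]$ if $F=F_+-F_-$ for some $F_\pm\in\NN[\xi]$ with
\[
\eps z+\eps\bar F_-=\eps\bar F_+.
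\]
This depends only on $\eps z$, and has three properties.
\begin{itemize}
\item[(a)] If $z$ and $z'$ represent $F$ and $F'$, then $z+z'$ represents $F+F'$, and $z\circ z'$ represents $FF'$.
\item[(b)] If $z+z'$ and $z'$ represent $F$ and $F'$, then $z$ represents $F-F'$.
\item[(c)] If one term represents two different polynomials, then a test equation is validated.
\end{itemize}
For the composite in (a), precompose the equation for $z$ with $z'$, and add $\eps\overline{(F_++F_-)F'_-}$ to both sides. Since $\bar F_\pm$ preserve $+$ and $\eps$, the equation for $z'$ turns the result into
\[
\eps(z\circ z')+\eps\,\overline{F_-F'_++F_+F'_-}=\eps\,\overline{F_+F'_++F_-F'_-}.
\]
For (b), add $\eps\bar F'_-$ to the equation for $z+z'$. For (c), the two equations give $\eps\overline{F_++F'_-}=\eps\overline{F'_++F_-}$, which we apply to $h$ and $0$.

Now use Lemma~\ref{lem:reduction} with $B=U^d\times R^d$. Regrouping the argument of $g_H$ as a tuple $\mathbf t$ of terms of type $U$ and a tuple $\mathbf z$ of terms of type $R$, put
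\[
g_H\pair{\mathbf t}{\mathbf z}=\pair{\tilde G_H(\mathbf t)}{\tilde Q_H(\theta(\mathbf t),\mathbf z)}.
\]
Here $\theta$ acts coordinatewise, and the $Q_H$ are polynomial maps with coefficients in $\NN$, to be chosen. The solution of \eqref{eq:rec} has the form $v(a)=\pair{u(a)}{z(a)}$, with $u$ as before.

Write $\kappa(\beta,\gamma)=w_\beta(u)+\eps\,w_\gamma(u)$, a tuple of numerals, and $\xi_{\kappa(\beta,\gamma)}$ for the corresponding tuple of indeterminates. We claim that $z(a)$ represents, coordinatewise, the tuple $\zeta(a)\in\ZZ[\xi]^d$ defined for $a=(H,\alpha,\beta)$ by
\begin{equation}\label{eq:zeta}
\zeta(a)=\sum_{\gamma\le\alpha}(-1)^{|\alpha-\gamma|}\binom\alpha\gamma Q_H\big(\xi_{\kappa(\beta,\gamma)},\,w_{\beta+\gamma}(\zeta)\big).
\end{equation}
We argue by induction on the size of $a$. Repeated use of (R4), together with $\eps^2=\eps$, gives for each $\gamma\le\alpha$
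\[
\eps\,g_H\big(w_\beta(v)+\eps\,w_\gamma(v)\big)=\sum_{\gamma'\le\gamma}\binom\gamma{\gamma'}\,\eps\,g_H[w^{\gamma'}(v);w_\beta(v)].
\]
By (a) and the induction hypothesis, the $R^d$-component of the left-hand side represents $Q_H(\xi_{\kappa(\beta,\gamma)},w_{\beta+\gamma}(\zeta))$. By (b), we may invert this triangular system by induction on $\gamma$. At $\gamma=\alpha$ this proves the claim.

The recursion \eqref{eq:zeta} makes sense when the $Q_H$ have coefficients in the field $k=\QQ(\xi)$. For bounded degrees, its solution depends polynomially on those coefficients. Let $e$ be the standard basis of $k^d$. For each $H$, the points
\[
\big(\xi_{\kappa(\beta,\gamma)},\,w_{\beta+\gamma}(e)\big)\qquad(|\beta|+|\gamma|<N)
\]
are distinct. Indeed, the first part determines $\kappa(\beta,\gamma)^0=w_\beta(u^0)$, and hence $\beta$, while the second determines $\beta+\gamma$. By Lagrange interpolation over $k$, we can give $Q_H$ the value $\hat e_{H,\beta,\gamma}$ at each of these points. Then $\zeta=e$, by \eqref{eq:newton} and induction. By Lemma~\ref{lem:independent}, it follows that
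\[
\sum_sc_s^1\,w_s(\zeta)\ne\sum_s(c'_s)^1\,w_s(\zeta).
\]
By the density principle, this inequality also holds for some $Q_H$ with coefficients in $\NN$. For this choice, the two sides of \eqref{eq:out} are equal terms which, in some coordinate, represent different polynomials. By (c), the class validates a test equation.
\end{proof}

At the two extremes the test is simpler. Let $\Th_0$ and $\Th_1$ be the extensions of the pure theory by $\eps t=0$ and by $\eps t=t$, respectively. The former is the simply-typed differential $\lambda$-calculus with $\eta$, products and coefficients in $\NN$.

\begin{cor}\label{cor:extremes}
Let $i\in\{0,1\}$, and consider a class of difference $\lambda$-categories which validates $\Th_i$. It validates exactly $\Th_i$ if and only if, for all natural numbers $m\ne m'$, some object $A$ of some member satisfies $m\cdot\id_A\ne m'\cdot\id_A$.
\end{cor}
\begin{proof}
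The condition is necessary, since $mx=m'x$ fails in both $\Conv$ and $\Ab$. Conversely, suppose that the class validates an equation outside $\Th_i$. It suffices to derive an equality of numerals $c,c'$ with $c^i\ne(c')^i$.

In $\Th_0$, every term equals a normal form with coefficients in $\NN$, and Case~1 above applies.

In $\Th_1$, rule (R4) gives $s[P;t]=s[P;0]+s[P\uplus\{t\};0]$. By Lemma~\ref{lem:expand}(1) and induction, every term is then an $\NN$-linear combination of \emph{flat} simple terms, in which all the multisets $T$ are empty. So let $S$ and $S'$ be distinct combinations of this kind. Probes preserve flatness. By Lagrange interpolation, choose real polynomial maps with $G_H(w_\gamma(e))=\hat e_{H,0,\gamma}$ for $|\gamma|<N$. By \eqref{eq:newton}, the finite-difference solution of \eqref{eq:rec} satisfies $u^1(a)=e_a$ for all flat $a$. Hence
\[
\sum_sc_sw_s(u^1)\ne\sum_sc'_sw_s(u^1)
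\]
by Lemma~\ref{lem:independent}. By the density principle, this persists for some $G_H$ with coefficients in $\NN$. Lemmas~\ref{lem:numerals} and~\ref{lem:reduction} now give the required numerals.
\end{proof}

\begin{exa}
The category $\Conv$ is complete for the differential $\lambda$-calculus, and so is the class of the finite categories $\cat P_p$. The equational theory of $\Ab$ is exactly $\Th_1$. For the pure theory, numerals alone are not enough: the product $\Conv\times\Ab$ distinguishes all of them, but validates the test equation $\eps\,h(f\,x)=\eps\,h(f(\eps x))$.
\end{exa}

\section{Conclusions and Future Work}

We have shown that difference $\lambda$-theories are classified by their term categories, and that the pure theory is decidable and determined by its finite models. Idempotence of $\eps$ limits what the axioms can describe. In particular, no difference $\lambda$-category has a nonzero nilpotent infinitesimal extension, so a higher-order calculus of such infinitesimals would need weaker axioms.

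Our normalisation argument depends on types. We have not determined whether the untyped calculus becomes Church--Rosser once $\eps^2t=\eps t$ is added to differential equivalence. It would also be interesting to classify the theories that are closed under substitution of types. By the proof of Theorem~\ref{thm:tests}, each one other than the pure theory contains a test equation, but we have not described the implications between these equations.

\end{document}
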